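\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bs}{\backslash}
\newcommand{\half}{\tfrac12}
\newcommand{\std}{\mathrm{std}}
\newcommand{\spin}{\mathrm{spin}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
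\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\PGSO}{PGSO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Periods and Spin Factors for $\PGSp(6)$]{Strongly Tempered Periods and Spin $L$-factors for Symplectic Similitude Groups of Rank Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two strongly tempered models of Wan and Zhang that live on $\GSp_6\times\GSp_4$ and on $\GSp_6\times\GL_2$. Over a $p$-adic field, we decide for every tempered representation of the split adjoint group whether it is distinguished. The answer is an epsilon dichotomy for the spin parameter defined by triality. Over a number field, we show that a non-zero period forces the corresponding $L$-function, of degree $32$ or $16$, to be non-zero at the centre, provided that the Arthur parameters are generic and the one for $\Sp_6$ does not contain the trivial character.
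\end{abstract}
\maketitle

\section{Introduction}

Let $\pi$ and $\sigma$ be cuspidal automorphic representations of $\PGSp_6(\A)$ and $\PGSp_4(\A)$ over a number field $F$. The group $H$ of pairs in $\GSp_4\times\GSp_2$ with equal similitude factors embeds in $\GSp_6$ and projects onto $\GSp_4$, so a form in $\pi\otimes\sigma$ has a period over $H$. This is one of ten strongly tempered models singled out by C. Wan and L. Zhang (\cite{WZ1}). Another one lives on $\GSp_6\times\GL_2$, and its period involves a Fourier coefficient along a unipotent subgroup. In both cases, Wan and Zhang conjecture that the period is governed by the central value of the $L$-function $L(s,\pi\times\sigma)$ formed with the $8$-dimensional spin representation of $\Spin_7(\C)$. In \cite{WZ2} they formulate the local counterpart, an epsilon dichotomy in the manner of Gan--Gross--Prasad (\cite{GGP}).

Wan and Zhang compute the unramified relative characters and, granting the local Langlands correspondence, obtain multiplicity one in tempered Vogan packets. They establish the dichotomy over archimedean fields, and over $p$-adic fields in cases that can be reduced to smaller groups. On the global side, A. Pollack, Wan and M. Zydor (\cite{PWZ1,PWZ2}) use residues of Eisenstein series to pass from non-zero periods to non-zero central values for the models on $\GL_6$ and on $\GL_4\times\GL_2$. For the two models considered here, to our knowledge, the global implication was open, and so was the $p$-adic dichotomy for discrete parameters that are not endoscopic.

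Our first result is a necessary and sufficient condition for a tempered representation $\pi\otimes\sigma$ over a $p$-adic field to be distinguished (Thm.~\ref{thm:local}). It is expressed by root numbers attached to the spin parameter of $\pi$. We deduce that the full root number is $+1$ exactly when some representation of the split group with the same parameters is distinguished (Thm.~\ref{thm:packet}). Our second result says that a non-zero global period implies $L(\half,\pi\times\sigma)\neq0$ (Thm.~\ref{thm:global}). Neither $\pi$ nor $\sigma$ has to be globally generic, and no local condition is imposed.

These results fall short of the full conjectures in the following respects. We treat split groups and trivial central characters. We do not prove the global converse, and the global theorem leaves out the $\pi$ whose standard parameter contains the trivial character. Finally, the spin parameter is the one defined by theta correspondence and triality, as in \cite{GS}. We do not attach to $\pi$ a parameter with values in $\Spin_7(\C)$. Such a parameter need not be determined by its standard and spin images (\cite{CG2}), so the sets in Thm.~\ref{thm:packet} may be coarser than $L$-packets. We use Arthur's classification for split classical groups (\cite{Ar2}) throughout, and our theorems depend on whatever it depends on.

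The proofs combine two known techniques. The first is the computation of Fourier coefficients of a theta lift to an orthogonal group as periods over subgroups of the symplectic group. For isometry groups it is carried out globally by D. Jiang and C. Wu in \cite[Sec.~3.1]{JW}, and local versions are due to Gan--Gomez and Gomez--Zhu (\cite{GG,GZ}). The second is the construction of the spin lifting by composing the theta lift to $\PGSO_8$ with triality, as in the work of Gan--Savin and Chenevier--Gan (\cite{GS,CG1}). The automorphism that produces the spin lifting also turns the relevant Fourier coefficients into Bessel coefficients, for $\SO_8\times\SO_5$ and for $\SO_8\times\SO_3$. This makes the theorems of Waldspurger (\cite{Wa}) and Jiang--Zhang (\cite{JZ}) available.

Sec.~\ref{sec:notation} describes the two models in a uniform way, proves the statement on triality, and lists the results that we quote. The main theorems are stated and proved in Sec.~\ref{sec:main}. They rest on two identities between Bessel models and periods (Props.~\ref{prop:local}, \ref{prop:global}), which are established in Sec.~\ref{sec:computation}. The convergence needed there is checked in Sec.~\ref{sec:convergence}.

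\section{Notation and Preliminaries}\label{sec:notation}

\subsection{The Two Models}

The field $F$ is a number field with ring of adeles $\A$, or a finite extension of $\mathbb{Q}_p$. We fix a non-trivial character $\psi$ of $F\bs\A$, respectively of $F$. Similitude factors are denoted by $\nu$, and $[K]$ stands for $K(F)\bs K(\A)$. Automorphic representations are realised on their smooth vectors.

Let $(U,\langle\ ,\ \rangle_U)$ be a symplectic space of dimension $d\in\{4,2\}$. We define a $6$-dimensional symplectic space $W$, a $4$-dimensional space $X$, an injection $x_0\colon X\to W$, and a group $J\subset\GL(X)$ with a character $\psi_J$.

If $d=4$, then $W=U\perp U'$ with $U'$ a symplectic plane, $X=U$, the map $x_0$ is the inclusion, $J=\GSp(U)$ and $\psi_J=1$.

If $d=2$, then $W=U^3$ with the form
\[
\langle u,v\rangle_W=\langle u_1,v_3\rangle_U+\langle u_2,v_2\rangle_U+\langle u_3,v_1\rangle_U,
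\]
$X=U^2$, and $x_0(u_1,u_2)=(u_1,u_2,0)$. For $t\in\End(U)$ put $u(t)(u_1,u_2)=(u_1+tu_2,u_2)$, and let $N_X$ be the group of all $u(t)$. Then $J=\GSp(U)\ltimes N_X$, where $\GSp(U)$ acts diagonally, and $\psi_J(a\,u(t))=\psi(\tr t)$.

We set $N_X=1$ when $d=4$. Let $\beta=x_0^*\langle\ ,\ \rangle_W\in\wedge^2X^*$, so that $a^*\beta=\nu(a)\beta$ for $a\in J$. Define
\[
H=\{h\in\GSp(W): hx_0=x_0a\text{ for some }a\in J\}.
\]
The element $a=q(h)$ is unique, and $\nu(q(h))=\nu(h)$. If $d=4$, then $H$ is the group of pairs in $\GSp(U)\times\GSp(U')$ with equal similitudes. If $d=2$, then $H=\GL_2\ltimes R$, where $R$ is the unipotent radical of the stabiliser of an isotropic plane. These are the subgroups of \cite{WZ1}. In both cases $q\colon H\to J$ is surjective on rational, local and adelic points, and its kernel is the stabiliser $Z$ of $x_0$ in $\Sp(W)$.

From now on $\pi$ is an irreducible representation of $\PGSp(W)$ and $\sigma$ is one of $\PGSp(U)$. We pull $\sigma$ back to $J$, and we pull $\sigma$ and $\psi_J$ back to $H$. In the local case, we call $\pi\otimes\sigma$ \emph{distinguished} if $\Hom_H(\pi\otimes\sigma,\psi_J)\ne0$. In the global case, $\pi$ and $\sigma$ are cuspidal, and for $\phi\in\pi$ and $\xi\in\sigma$ the period is
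\[
\cP(\phi,\xi)=\int_{\A^\times H(F)\bs H(\A)}\phi(h)\xi(h)\overline{\psi_J(h)}\,dh .
\]
The integrand is bounded and the domain has finite volume.

\subsection{Theta Correspondence}\label{sec:theta}

Let $V=X\oplus X^*$ be the split quadratic space of dimension $8$. Put $G=\PGSO(V)$, and let $p\colon\SO(V)\to G$ be the natural map. For $a\in\GL(X)$ and a scalar $\lambda$, let $m(a,\lambda)\in\GSO(V)$ act by $a$ on $X$ and by $\lambda\,{}^ta^{-1}$ on $X^*$. For $a\in J$ we write $m(a)=m(a,\nu(a))$. The unipotent radical of the stabiliser of $X$ is $N=\{n(b):b\in\wedge^2X\}$.

The Weil representation $\omega$ of $\Sp(W)\times\Or(V)$ has a standard extension to the group of $(g,r)\in\GSp(W)\times\GO(V)$ with $\nu(g)=\nu(r)$; see \cite{HK}. We realise it on the Schwartz functions on $\Hom(X,W)$, where
\begin{equation}\label{eq:weil}
\begin{split}
\omega\bigl(g,m(a,\nu(g))\bigr)\Phi(x)&=|\det a|^3|\nu(g)|^{-6}\,\Phi(g^{-1}xa),\\
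\omega(1,n(b))\Phi(x)&=\psi\bigl((x^*\langle\ ,\ \rangle_W)(b)\bigr)\Phi(x).
\end{split}
\end{equation}
Scalar pairs $(z,z)$ act trivially. If $a\in J$ and $\nu(a)=\nu(g)$, then $\det a=\nu(g)^2$, so the factor in the first line is $1$.

In the local case we put
\[
\Theta(\pi)=(\omega\otimes\pi)_{\Sp(W)} .
\]
An element $r$ acts on it through any pair $(g,r)$, and this makes $\Theta(\pi)$ a representation of $G(F)$. For a quadratic character $\chi$,
\begin{equation}\label{eq:twist}
\Theta(\pi\otimes\chi\circ\nu)=\Theta(\pi)\otimes\chi\circ\nu .
\end{equation}
In the global case we define a function on $[G]$ by
\[
\theta(\Phi,\phi)(r)=\int_{[\Sp(W)]}\ \sum_{x\in\Hom(X,W)(F)}\omega(gg_r,r)\Phi(x)\,\phi(gg_r)\,dg,
\]
where $g_r$ is any element with $\nu(g_r)=\nu(r)$.

We quote four local facts.
\begin{enumerate}
\item[(T1)] The big theta lift to $\Or(V)$ of an irreducible tempered representation of $\Sp(W)$ with parameter $\varphi$ is zero, or irreducible and tempered with parameter $\varphi\oplus1$. Every irreducible representation of $\SO(V)$ with parameter $\varphi\oplus1$ occurs in such a lift (\cite[App.~C]{GI}; see also \cite{AG}).
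\item[(T2)] Inequivalent irreducible representations of $\Sp(W)$ have no common irreducible theta lift (\cite{GT}).
\item[(T3)] If an irreducible representation $\tau$ of $\Or(V)$ occurs in the correspondence with $\Sp_{2n}$, and $\tau\otimes\det$ occurs with $\Sp_{2n'}$, then $n+n'\ge8$ (\cite{Ra2,SZ}).
\item[(T4)] For unramified data, an unramified irreducible quotient of $\Theta(\pi)$ has as Satake parameter the image of that of $\pi$ under the standard inclusion $\Spin_7(\C)\subset\Spin_8(\C)$ (\cite{CG1}).
\end{enumerate}

\subsection{Triality}

Let $S$ be the image of $m(J)N$ in $G$. Thus $S=\PGSp(U)\ltimes N_S$ with $N_S=m(N_X)N$. It has the character
\[
\psi_S\bigl(m(a)n(b)\bigr)=\psi_J(a)\,\psi(\beta(b)).
\]

We recall the Bessel subgroups of $\SO(V)$. Take a complete flag in an isotropic subspace $Y$ of dimension $1$ or $2$, and let $N_0$ be the unipotent radical of its stabiliser. The abelianisation of $N_0$ is $Y^\perp/Y$, together with one more line if $\dim Y=2$. A linear form on it lies in the open orbit of the Levi subgroup exactly when it is given on $Y^\perp/Y$ by an anisotropic vector $e$ and is non-zero on the additional line, if there is one. Let $V_0$ be the orthogonal complement of $e$ in $Y^\perp/Y$, placed in $V$ by means of the Levi subgroup. Composing the linear form with $\psi$ gives a character $\psi_B$ of the Bessel subgroup $B=\SO(V_0)\ltimes N_0$.

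\begin{lemma}\label{lem:triality}
There is an $F$-automorphism $\iota$ of $G$ such that $j=\iota\circ p\colon\SO(V)\to G$ has the following properties.
\begin{enumerate}
\item For a Bessel subgroup with $\dim V_0=d+1$, the map $j$ induces an isomorphism $(B,\psi_B)\to(S,\psi_S)$ that carries $\SO(V_0)$ onto $\PGSp(U)$.
\item The dual map $\Spin_8(\C)\to\SO_8(\C)$ restricts to the spin representation of $\Spin_7(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis of $X$, beginning with a basis of the first copy of $U$ when $d=2$. The simple roots of $G$ are
\[
\alpha_1=e_1-e_2,\quad\alpha_2=e_2-e_3,\quad\alpha_3=e_3-e_4,\quad\alpha_4=e_3+e_4 .
\]
Let $\iota$ be the pinned automorphism that exchanges $\alpha_1$ and $\alpha_4$. The dual of $p$ is the standard representation, so the dual of $j$ is a half-spin representation. This gives (2).

The group $N_S$ is the unipotent radical of the standard parabolic subgroup whose Levi subgroup $L$ omits $\alpha_4$ if $d=4$, and omits $\alpha_2,\alpha_4$ if $d=2$. The linear form defining $\psi_S$ lies in the open $L$-orbit. Indeed, for $d=4$ it is a non-degenerate alternating form. For $d=2$ it consists of the trace on $\End(U)$ and a non-zero form on the root space of $\alpha_4$. Its stabiliser in $L$ is $\PGSp(U)$ in both cases.

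The Levi subgroup $\iota^{-1}(L)$ omits $\alpha_1$, respectively $\alpha_1,\alpha_2$. Hence $\iota^{-1}(N_S)=p(N_0)$ with $\dim Y=1$, respectively $2$. The transported linear form is again in the open orbit, so it defines a Bessel character, with a vector $e$. An element of $\iota^{-1}(L)$ has a unique representative in $\GSO(V)$ that acts trivially on the last graded piece of the flag in $Y$. The element fixes the linear form exactly when this representative is trivial on $Y$ and fixes $e$. As $e$ is anisotropic, the representative then has similitude factor $1$. So the stabiliser is $p(\SO(V_0))$. Since $p$ is injective on $B$, part (1) follows.
\end{proof}

In particular $\SO(V_0)$ is split, and we regard $\sigma$ as a representation of it.

\subsection{Parameters and Bessel Models}

Let $F$ be $p$-adic. A tempered $\sigma$ has a $d$-dimensional symplectic parameter $\mu$. An irreducible tempered representation $\Sigma$ of $\SO(V)$ has an $8$-dimensional orthogonal parameter $\rho$ of trivial determinant. Let $\cS_\mu$ and $\cS_\rho$ be the component groups of the centralisers in $\Sp_d(\C)$ and $\SO_8(\C)$. For a class $a$ represented by an involution, $\mu^a$ is the $(-1)$-eigenspace, and similarly for $\rho^b$. We use the Whittaker datum of $\SO(V)$ that \cite{GGP} attaches to $V_0\subset V$, and the following facts.
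\begin{enumerate}
\item[(L1)] The representations $\sigma$ with parameter $\mu$ correspond bijectively to the characters $\eta_\sigma$ of $\cS_\mu$ that are trivial on $-1$. The same holds for the $\Or(V)$-orbits of representations $\Sigma$ with parameter $\rho$ and characters $\eta_\Sigma$ of $\cS_\rho$ (\cite{Ar2}).
\item[(L2)] Conjugation by $r\in\GSO(V)(F)$ preserves $\rho$ and multiplies $\eta_\Sigma$ by $b\mapsto\det(\rho^b)(\nu(r))$ (\cite{Ka}; see also \cite{AG}).
\item[(L3)] The sum of the characters of all $\Sigma$ with parameter $\rho$ is stable. Every stable, $\Or(V)$-invariant, finite combination of irreducible tempered characters is a combination of these sums.
\end{enumerate}
Property (L3) is the standard consequence of the character identities of \cite[Thm.~2.2.1]{Ar2} and the description of stable tempered characters in \cite{Ar1}; see also \cite[Sec.~4]{Xu}. The combination attached to a class $b\neq\pm1$ is induced from an elliptic character of a Levi subgroup that is a proper endoscopic transfer, and so is orthogonal to the stable elliptic characters.

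We write $\varepsilon(\cdot)$ for the root number at $\half$ of a symplectic representation. It does not depend on $\psi$.

\begin{thm}[Waldspurger \cite{Wa}]\label{thm:W}
For tempered $\Sigma$ and $\sigma$, the space $\Hom_B(\Sigma\otimes\sigma,\psi_B)$ is non-zero if and only if
\begin{equation}\label{eq:ggp}
\eta_\sigma(a)=\varepsilon(\rho\otimes\mu^a),\qquad
\eta_\Sigma(b)=\varepsilon(\rho^b\otimes\mu)\det(\rho^b)(-1)^{d/2}
\end{equation}
for all $a\in\cS_\mu$ and $b\in\cS_\rho$.
\end{thm}

The right-hand sides of \eqref{eq:ggp} are characters (\cite{GGP}). Now let $F$ be a number field. An Arthur parameter is \emph{generic} if it is an isobaric sum of unitary cuspidal representations.

\begin{thm}[Jiang--Zhang {\cite[Thm.~5.7]{JZ}}]\label{thm:JZ}
Let $\Sigma$ and $\sigma$ be irreducible cuspidal representations of $\SO(V)(\A)$ and $\SO(V_0)(\A)$ with generic Arthur parameters $\Pi$ and $\Pi_\sigma$. If the Bessel period
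\[
\cB(f,\xi)=\int_{[B]}f(y)\xi(y)\overline{\psi_B(y)}\,dy
\]
is non-zero for some $f\in\Sigma$ and $\xi\in\sigma$, then the complete Rankin--Selberg $L$-function satisfies $L(\half,\Pi\times\Pi_\sigma)\neq0$.
\end{thm}

\section{Periods and the Main Theorems}\label{sec:main}

\subsection{Bessel Coefficients and Periods}

The next two propositions are proved in Sec.~\ref{sec:computation}. Neither needs a temperedness assumption.

\begin{prop}\label{prop:local}
Let $F$ be $p$-adic. Then
\[
\Hom_B\bigl(j^*\Theta(\pi)\otimes\sigma,\psi_B\bigr)\cong\Hom_H(\pi\otimes\sigma,\psi_J).
\]
\end{prop}

\begin{prop}\label{prop:global}
Let $F$ be a number field. For compatible measures,
\begin{equation}\label{eq:identity}
\cB\bigl(\theta(\Phi,\phi)\circ j,\xi\bigr)=\int_{Z(\A)\bs\Sp(W)(\A)}\Phi(g^{-1}x_0)\,\cP(\pi(g)\phi,\xi)\,dg .
\end{equation}
The left-hand side is non-zero for some data if and only if $\cP$ is non-zero on $\pi\otimes\sigma$.
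\end{prop}

\subsection{Local Distinction and Root Numbers}

Here $F$ is $p$-adic, and $\pi$ and $\sigma$ are tempered. The constituents of $\pi|_{\Sp(W)}$ and their contragredients all have the same parameter $\varphi_\pi$, which we call the standard parameter of $\pi$.

\begin{lemma}\label{lem:irreducible}
The representation $\Theta(\pi)$ of $G(F)$ is zero, or irreducible and tempered. In the second case, the constituents of $p^*\Theta(\pi)$ have parameter $\varphi_\pi\oplus1$.
\end{lemma}

\begin{proof}
By \cite{AP}, $\pi|_{\Sp(W)}$ is a sum of finitely many inequivalent irreducible representations $\pi_i$. They are permuted transitively by $\GSp(W)(F)$. Hence $\Theta(\pi)=\bigoplus_i\tau_i$, where $\tau_i=(\omega\otimes\pi_i)_{\Sp(W)}$ is the big theta lift of $\pi_i^\vee$. As $\nu$ maps $\GSO(V)(F)$ onto $F^\times$, the group $G(F)$ permutes the $\tau_i$ transitively.

Suppose that they are non-zero. By (T1) and (T2) they are inequivalent irreducible tempered representations of $\Or(V)$, with parameter $\varphi_\pi\oplus1$. Since $3+3<8$, (T3) gives $\tau_i\otimes\det\not\cong\tau_k$ for all $i$ and $k$. So the $\tau_i$ stay irreducible and inequivalent on $\SO(V)$, and their sum is irreducible under $G(F)$.
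\end{proof}

Assume that $\Theta(\pi)\neq0$. The subgroup $j(\SO(V)(F))$ is normal of finite index in $G(F)$. Thus $j^*\Theta(\pi)$ is a finite direct sum of irreducible tempered representations, and their classes form one orbit under $\GSO(V)(F)$. By (L2), the following does not depend on the choice of a constituent.

\begin{defn}
Let $\Sigma$ be a constituent of $j^*\Theta(\pi)$. The \emph{spin parameter} $\rho_\pi$ is the parameter of $\Sigma$. We put
\[
\cS_\pi=\{b\in\cS_{\rho_\pi}:\det(\rho_\pi^b)=1\},\qquad\eta_\pi=\eta_\Sigma|_{\cS_\pi}.
\]
\end{defn}

For unramified data, (T4) and Lemma~\ref{lem:triality} show that $\rho_\pi$ is the spin image of the Satake parameter.

\begin{thm}\label{thm:local}
Let $\pi$ be a tempered representation of $\PGSp_6(F)$, and let $\sigma$ be a tempered representation of $\PGSp_4(F)$ or $\PGL_2(F)$, with parameter $\mu$. Then $\pi\otimes\sigma$ is distinguished if and only if the following conditions hold.
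\begin{enumerate}
\item $\Theta(\pi)\neq0$.
\item $\eta_\sigma(a)=\varepsilon(\rho_\pi\otimes\mu^a)$ for all $a\in\cS_\mu$.
\item $\eta_\pi(b)=\varepsilon(\rho_\pi^b\otimes\mu)$ for all $b\in\cS_\pi$.
\end{enumerate}
\end{thm}

\begin{proof}
By Prop.~\ref{prop:local} and Thm.~\ref{thm:W}, $\pi\otimes\sigma$ is distinguished exactly when $\Theta(\pi)\neq0$ and \eqref{eq:ggp} holds for $\sigma$ and some constituent $\Sigma$ of $j^*\Theta(\pi)$. The first equation in \eqref{eq:ggp} is (2).

The map $b\mapsto\det(\rho_\pi^b)$ embeds $\cS_{\rho_\pi}/\cS_\pi$ in the character group of $F^\times/F^{\times2}$. By duality, every character of this quotient has the form $b\mapsto\det(\rho_\pi^b)(\lambda)$ with $\lambda\in F^\times$. By (L2), as $\Sigma$ runs over the constituents, $\eta_\Sigma$ therefore runs over all extensions of $\eta_\pi$ to $\cS_{\rho_\pi}$. Hence the second equation in \eqref{eq:ggp} holds for some $\Sigma$ if and only if it holds on $\cS_\pi$. There the determinant factor is trivial, and we obtain (3).
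\end{proof}

Taking $a=-1$ and $b=-1$ gives:

\begin{cor}\label{cor:sign}
If $\pi\otimes\sigma$ is distinguished, then $\varepsilon(\rho_\pi\otimes\mu)=1$. The converse holds if $\Theta(\pi)\neq0$ and the groups $\cS_\pi$ and $\cS_\mu$ are generated by $-1$, for instance if $\rho_\pi$ and $\mu$ are irreducible.
\end{cor}

In general the converse holds after changing the representations without changing their parameters.

\begin{thm}\label{thm:packet}
Keep the notation of Thm.~\ref{thm:local}, and assume that $\Theta(\pi)\ne0$. The following are equivalent.
\begin{enumerate}
\item $\varepsilon(\rho_\pi\otimes\mu)=1$.
\item There is a distinguished tempered $\pi'\otimes\sigma'$ such that $\varphi_{\pi'}=\varphi_\pi$, $\rho_{\pi'}=\rho_\pi$, and $\sigma'$ has parameter $\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
Cor.~\ref{cor:sign} shows that (2) implies (1). Assume (1). Both characters in \eqref{eq:ggp} are then trivial on $-1$. By (L1), there are representations $\Sigma$ and $\sigma'$ of the split groups, with parameters $\rho_\pi$ and $\mu$, that satisfy \eqref{eq:ggp}. We must show that $\Sigma$, or its $\Or(V)$-conjugate, occurs in $j^*\Theta(\pi')$ for a suitable $\pi'$.

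Let $T$ be the set of irreducible representations of $\SO(V)(F)$ with parameter $\varphi_\pi\oplus1$ on which $-1$ acts trivially. The sum $\chi_T$ of their characters is stable, by (L3) and because translation by $-1$ preserves stability. Put $G^+=p(\SO(V)(F))$ and
\[
\Lambda=\Ind_{G^+}^{G(F)}\ \bigoplus_{\tau\in T}\tau .
\]
The subgroup $G^+$ is normal, and $\nu$ identifies $G(F)/G^+$ with $F^\times/F^{\times2}$. Being stable, $\chi_T$ is invariant under conjugation by $G(F)$. So the character of $\Lambda$ is $[G(F):G^+]\chi_T$ on $G^+$, and zero elsewhere.

This character is stable on $G(F)$. To see this, let $x\in\SO(V)(F)$ have strongly regular image $p(x)$, and let $y\in G(\overline F)$ be such that $y\,p(x)\,y^{-1}$ is rational. For each Galois automorphism $\gamma$, the element $y^{-1}\gamma(y)$ lies in the centraliser of $p(x)$. That centraliser is a maximal torus, so it acts trivially on $x$ by conjugation. Hence $yxy^{-1}$ lies in $\SO(V)(F)$ and is stably conjugate to $x$. Thus $y\,p(x)\,y^{-1}\in G^+$, and the two character values agree.

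It follows that $j^*\Lambda$ is a tempered representation of finite length with stable character. By Lemma~\ref{lem:irreducible} and Frobenius reciprocity, $\Lambda$ contains $\Theta(\pi)$. So $j^*\Lambda$ has a constituent with parameter $\rho_\pi$. Apply (L3) to the sum of $j^*\Lambda$ and its $\Or(V)$-conjugate. This sum then contains every representation with parameter $\rho_\pi$. Replacing $\Sigma$ by its conjugate does not affect \eqref{eq:ggp}, so we may assume that $\Sigma\subset j^*\Xi$ for an irreducible constituent $\Xi$ of $\Lambda$.

The representation $p^*\Xi$ contains some $\tau\in T$. By (T1), $\tau$ occurs in the theta lift of a tempered representation $\pi_0$ of $\Sp(W)$ with parameter $\varphi_\pi$. Since $(-1,-1)$ acts trivially on $\omega$, the central character of $\pi_0$ is trivial. Extend $\pi_0^\vee$ trivially to the scalars, induce it to $\GSp(W)(F)$, and take an irreducible constituent $\pi''$. This is a tempered representation of $\PGSp(W)(F)$. By Lemma~\ref{lem:irreducible}, $\Theta(\pi'')$ is irreducible, and it shares the constituent $\tau$ with $\Xi$ on $G^+$. As $G(F)/G^+$ is finite abelian, $\Xi\cong\Theta(\pi'')\otimes\chi\circ\nu$ for a quadratic character $\chi$.

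Put $\pi'=\pi''\otimes\chi\circ\nu$. Then $\Theta(\pi')\cong\Xi$ by \eqref{eq:twist}, so $\rho_{\pi'}=\rho_\pi$. Also $\varphi_{\pi'}=\varphi_\pi$. Finally, $\pi'\otimes\sigma'$ is distinguished by Thm.~\ref{thm:W} and Prop.~\ref{prop:local}.
\end{proof}

\subsection{Periods and Central Values}

Let $F$ be a number field. For almost all $v$, let $c_v\in\Spin_7(\C)$ be the Satake parameter of $\pi_v$, and let $q_v$ be the order of the residue field. The cuspidal representations of $\Sp(W)(\A)$ obtained by restricting forms in $\pi$ have a common Arthur parameter $\Pi^{\std}$, whose Satake parameters are $\std(c_v)$.

\begin{thm}\label{thm:global}
Let $\pi$ be a cuspidal representation of $\PGSp_6(\A)$, and let $\sigma$ be one of $\PGSp_4(\A)$ or $\PGL_2(\A)$. Assume that $\Pi^{\std}$ and $\Pi_\sigma$ are generic, and that the trivial character is not a summand of $\Pi^{\std}$. If $\cP$ is non-zero on $\pi\otimes\sigma$, then the following hold.
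\begin{enumerate}
\item There is a unique isobaric sum $\Pi^{\spin}$ of unitary cuspidal representations, on $\GL_8(\A)$, with Satake parameter $\spin(c_v)$ for almost all $v$.
\item The function $L(s,\pi\times\sigma)=L(s,\Pi^{\spin}\times\Pi_\sigma)$ is non-zero at $s=\half$.
\end{enumerate}
\end{thm}

\begin{proof}
The local components of $\Pi^{\std}\boxplus1$ are generic. Hence, for almost all $v$,
\begin{equation}\label{eq:unlinked}
\text{no two eigenvalues of $\std(c_v)\oplus1$ have quotient $q_v$.}
\end{equation}

We first show that every $\theta(\Phi,\phi)$ is cuspidal. Otherwise, by the tower property (\cite{Ra2}), a cuspidal constituent of $\pi|_{\Sp(W)}$ has its first occurrence in the split tower at $\Or(r,r)$ with $r\le3$. If $r\le2$, the unramified correspondence (\cite{Ra1}) makes $q_v$ an eigenvalue of $\std(c_v)$, against \eqref{eq:unlinked}. If $r=3$, there is a cuspidal representation $\tau$ of $\SO(3,3)(\A)$ with $\std(c_v)=c(\tau_v)\oplus1$ for almost all $v$. By \cite{Ar2}, $\tau$ has an isobaric transfer $\Pi_\tau$ to $\GL_6$. By \cite{JS} we get $\Pi^{\std}=\Pi_\tau\boxplus1$, which was excluded.

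By Prop.~\ref{prop:global}, some $f=\theta(\Phi,\phi)\circ j$ has $\cB(f,\xi)\neq0$. Since $j$ is a central isogeny, $f$ is cuspidal. It has uniform moderate growth, so it is a smooth vector in the cuspidal $L^2$-space of $\SO(V)$. The functional $\cB(\cdot,\xi)$ is continuous on such vectors. Hence it is non-zero on the component of $f$ in some irreducible cuspidal representation $\Sigma$. Each irreducible cuspidal representation of $G(\A)$ to which $\theta(\Phi,\phi)$ projects non-trivially is, at a finite place $v$, a quotient of $\Theta(\pi_v)$. By (T4) and Lemma~\ref{lem:triality}, $\Sigma_v$ therefore has Satake parameter $\spin(c_v)$ for almost all $v$.

It remains to see that the Arthur parameter of $\Sigma$ is generic. Suppose that it has a summand $(\tau,b)$ with $b\ge2$, and let $z$ be a Satake eigenvalue of the self-dual representation $\tau_v$. Then $zq_v^{(b-1)/2}$ and $z^{-1}q_v^{(3-b)/2}$ are eigenvalues of $\spin(c_v)$. They occupy different positions in the list of eigenvalues; for $b=2$ this is because $\tau$ is symplectic. So $q_v$ is an eigenvalue of $\wedge^2\spin(c_v)$. On the other hand,
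\[
\wedge^2\spin\cong\wedge^2(\std\oplus1),
\]
both sides being the restriction to $\Spin_7(\C)$ of the adjoint representation of $\Spin_8(\C)$. The eigenvalues of $\std(c_v)\oplus1$ are stable under inversion, so we contradict \eqref{eq:unlinked}.

Thus the parameter of $\Sigma$ is the representation $\Pi^{\spin}$ of (1), and it is unique by \cite{JS}. Part (2) follows from Thm.~\ref{thm:JZ}.
\end{proof}

\section{Computation of the Bessel Coefficients}\label{sec:computation}

By Lemma~\ref{lem:triality}, we may work with $(S,\psi_S)$ in place of $(B,\psi_B)$. The method is the one used for isometry groups in \cite{JW,GG,GZ}.

\subsection{Orbits}

The group
\[
\cG=\{(g,a)\in\GSp(W)\times J:\nu(g)=\nu(a)\}
\]
acts by $x\mapsto gxa^{-1}$ on
\[
\cX=\{x\in\Hom(X,W):x^*\langle\ ,\ \rangle_W=\beta\}.
\]
Let $\cO\subset\cX$ be the open set of injective maps.

\begin{lemma}\label{lem:orbits}
\begin{enumerate}
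\item The group $\Sp(W)(F)$ is transitive on $\cO(F)$. The stabiliser of $x_0$ in $\cG$ is $H$, embedded by $h\mapsto(h,q(h))$.
\item If $x\in\cX(F)$ is not in $\cO(F)$, then $d=2$, and $u(t)\mapsto\tr t$ is non-zero on the stabiliser of $x$ in $N_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Witt's theorem together with the definition of $H$. The kernel of any $x\in\cX(F)$ lies in the radical of $\beta$. For $d=4$ this radical is zero. For $d=2$ it is the first copy of $U$. Write $x=(x_1,x_2)$ in that case, so that $xu(t)=(x_1,x_2+x_1t)$. If $x$ is not injective, take for $t$ a projection onto a line in $\ker x_1$. Then $xu(t)=x$ and $\tr t=1$.
\end{proof}

\subsection{The Local Case}

\begin{proof}[Proof of Prop.~\ref{prop:local}]
By \eqref{eq:weil}, restriction of functions identifies the coinvariants of $\omega$ for the character $n(b)\mapsto\psi(\beta(b))$ of $N$ with $C_c^\infty(\cX(F))$. The group $\cG(F)$ acts on this space by translation, with no extra factor. The projection $\cG\to J$ has kernel $\Sp(W)$. So the definition of $\Theta(\pi)$ gives
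\[
\Hom_S(\Theta(\pi)\otimes\sigma,\psi_S)=\Hom_{\cG}\bigl(C_c^\infty(\cX(F))\otimes\pi\otimes\sigma,\psi_J\bigr).
\]
The subgroup $N_X$ of $\cG$ acts trivially on $\pi\otimes\sigma$. By Lemma~\ref{lem:orbits}(2) and the localisation principle (\cite[\S6]{BZ}), the space $C_c^\infty(\cX(F)\setminus\cO(F))$ has no $(N_X,\psi_J)$-coinvariants. Taking these coinvariants is exact, so we may replace $\cX$ by $\cO$.

By Lemma~\ref{lem:orbits}(1), $C_c^\infty(\cO(F))$ is compactly induced from the trivial character of $H(F)$. The groups $\cG(F)$ and $H(F)$ are unimodular, since modulo the central scalars their reductive quotients are semisimple. Frobenius reciprocity now identifies the right-hand side with $\Hom_H(\pi\otimes\sigma,\psi_J)$.
\end{proof}

\subsection{The Global Case}

\begin{proof}[Proof of Prop.~\ref{prop:global}]
We integrate $\theta(\Phi,\phi)\,\xi\,\overline{\psi_S}$ over $[S]$. By \eqref{eq:weil}, the integration over the compact set $[N]$ retains the terms with $x\in\cX(F)$. The remaining integration combines with that over $[\Sp(W)]$, and the left-hand side of \eqref{eq:identity} becomes
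\begin{equation}\label{eq:folded}
\int_{\A^\times\cG(F)\bs\cG(\A)}\ \sum_{x\in\cX(F)}\Phi(g^{-1}xa)\,\phi(g)\xi(a)\overline{\psi_J(a)}\,d(g,a).
\end{equation}
Lemma~\ref{lem:convergence} below allows us to rearrange this expression freely.

Group the terms with $x\notin\cO(F)$ into $N_X(F)$-orbits, and integrate first over $[N_X]$. Each orbit unfolds to an integral that contains $\int_{[N_{X,x}]}\overline{\psi_J}$, where $N_{X,x}$ is the stabiliser of $x$. This is zero by Lemma~\ref{lem:orbits}(2).

The other terms form one orbit, and they unfold to
\[
\int_{\A^\times H(F)\bs\cG(\A)}\Phi(g^{-1}x_0a)\,\phi(g)\xi(a)\overline{\psi_J(a)}\,d(g,a).
\]
The first factor is left invariant under $H(\A)$. As $q$ is surjective with kernel $Z$, we have $H(\A)\bs\cG(\A)=Z(\A)\bs\Sp(W)(\A)$. Integrating first over $\A^\times H(F)\bs H(\A)$ gives \eqref{eq:identity}.

If $\cP$ vanishes, then so does \eqref{eq:identity}. Conversely, let $\cP(\phi,\xi)\neq0$. The function $P(g)=\cP(\pi(g)\phi,\xi)$ is continuous and non-zero at $1$. Hence $\int_CP(g)\,dg\neq0$ for a small compact neighbourhood $C$ of $1$ in $Z(\A)\bs\Sp(W)(\A)$. Push the measure $P(g)\,dg$ forward to $\Hom(X,W)(\A)$ by the continuous injection $g\mapsto g^{-1}x_0$. By Lemma~\ref{lem:convergence}, the resulting measure has finite variation on compact sets. By injectivity, it gives non-zero mass to the image of $C$. It therefore does not annihilate all smooth compactly supported $\Phi$, and \eqref{eq:identity} is non-zero for one of them.
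\end{proof}

\section{Convergence of the Integrals}\label{sec:convergence}

\begin{lemma}\label{lem:convergence}
The expression \eqref{eq:folded} stays finite when every term is replaced by its absolute value. Consequently, for every Schwartz function $\Phi$,
\[
\int_{Z(\A)\bs\Sp(W)(\A)}|\Phi(g^{-1}x_0)|\,|\cP(\pi(g)\phi,\xi)|\,dg<\infty .
\]
\end{lemma}

\begin{proof}
The quotient of $\cG$ by the scalars is $\cG_0\ltimes N_X$, where $\cG_0$ is semisimple and has a central isogeny onto $\PGSp(W)\times\PGSp(U)$. It acts on the vector space $\Hom(X,W)$ by an algebraic representation. The usual lattice point estimate for Schwartz functions then gives constants $C$ and $k$ with
\[
\sum_{x\in\Hom(X,W)(F)}|\Phi(g^{-1}xa)|\le C\,\|(g,a)\|^k ,
\]
where $\|\cdot\|$ is a height as in \cite[I.2.2]{MW}. The set $[N_X]$ is compact. The pull-back of $\phi\otimes\xi$ to $\cG_0(\A)$ is cuspidal and of uniform moderate growth, so on a Siegel set it decays faster than any power of the height (\cite[I.2.18]{MW}). This proves the first assertion. For the second, keep only the terms with $x\in\cO(F)$ and unfold the resulting integral of a non-negative function as in Sec.~\ref{sec:computation}.
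\end{proof}

\end{document}
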